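\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\SSym}{\mathfrak{S}\mathsf{Sym}}
\newcommand{\YSym}{\mathcal{Y}\mathsf{Sym}}
\newcommand{\TSym}{\mathsf{TSym}}
\newcommand{\STSym}{\mathsf{STSym}}
\newcommand{\PSym}{\mathsf{PSym}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GD}{\operatorname{\mathtt{GDes}}}
\newcommand{\Des}{\operatorname{\mathtt{Des}}}
\newcommand{\allow}{\operatorname{\mathtt{allow}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
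\newcommand{\bs}{\backslash}
\newcommand{\ff}{\mathbf{f}}

\begin{document}

\title[Monomial bases by subwords]{Monomial bases of Hopf algebras of trees and parking functions by subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bergeron, Gonz\'alez D'Le\'on, Li, Pang and Vargas on the monomial bases of their Hopf algebras of planar trees, generalized Stirling permutations and parking functions. We encode all three families by words. The dual monomial basis then multiplies by concatenation and comultiplies by taking subwords, and all the cancellation in the antipode is the identity $(1-1)^\ell=0$. The structure constants count explicit set compositions.

We also give short proofs of the axiomatic versions of the three formulas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the fundamental basis $\{F_f\}$ of a combinatorial Hopf algebra is indexed by a poset, one obtains a \emph{monomial basis} from the relations
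\begin{equation}\label{eq:M}
F_f=\sum_{g\geq f}M_g .
\end{equation}
Aguiar and Sottile \cite{AS05,AS06} studied this basis for the weak order in the Malvenuto--Reutenauer algebra $\SSym$ \cite{MR95}, and for the Tamari order in the Loday--Ronco algebra $\YSym$ \cite{LR98}. They found that the coproduct becomes deconcatenation, that the product remains positive, and that the antipode of a basis element has terms of only one sign.

\subsection{Monomial bases on trees}
Bergeron, Gonz\'alez D'Le\'on, Li, Pang and Vargas \cite{BGLPV} extended these results to three new Hopf algebras: $\TSym$ on planar trees, $\STSym$ on generalized Stirling permutations, and $\PSym$ on parking functions. Our purpose is to give a simpler proof of their theorem \cite[Theorem 1.7]{BGLPV}, including their formulas for the coefficients, which we recall in Section \ref{sec:alphabeta}.

\begin{Theorem}[Theorem \ref{thm:flags} and Section \ref{sec:compare}]\label{thm:main}
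In each of $\TSym$, $\STSym$ and $\PSym$, the monomial basis satisfies
\begin{enumerate}
\item $\Delta_+(M_f)=\sum_{i\in\GD(f)}M_{{}^if}\otimes M_{f^i}$;
\item $M_fM_g=\sum_h\alpha^h_{f,g}M_h$ with non-negative integers $\alpha^h_{f,g}$;
\item $\cS(M_f)=(-1)^{|\GD(f)|+1}\sum_h\beta^h_fM_h$ with non-negative integers $\beta^h_f$, when $\deg f>0$.
\end{enumerate}
\end{Theorem}

The proof in \cite{BGLPV} derives these statements from eleven axioms by M\"obius inversions. It verifies the axioms using the lattice structure of a weak order on packed words, results of \cite{AS05}, and a transfer theorem for quotients.

\subsection{Subwords and flags}
We compute directly in the dual. After encoding the objects by words, each of the three orders is tested on pairs of positions. Inspecting pairs then shows that the basis $\{H_w\}$ dual to the monomial basis satisfies
\[
H_uH_v=H_{u/v},\qquad \Delta(H_w)=\sum_{(A_1,A_2)}H_{w|_{A_1}}\otimes H_{w|_{A_2}},
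\]
where $(A_1,A_2)$ runs over certain set compositions that we call flags of $w$. These two identities are parts (1) and (2) of Theorem \ref{thm:main}. For part (3), we cut every block in Takeuchi's formula at its global descents and collect equal terms. The three algebras are treated together, and no M\"obius function appears.

From \cite{BGLPV} we take only the construction of the three Hopf algebras and their orders. The other results we quote are Takeuchi's formula and, for $\PSym$, the fact that the classical Tamari order is a lattice.

Several ingredients have precedents. The argument for the coproduct is the familiar use of a Galois connection; see \cite{AS05,MR21,S20}. For permutations, the two identities above describe Foissy's Hopf algebra of plane posets \cite{F13}. For binary trees they describe the non-commutative Connes--Kreimer algebra, as in \cite{AS06}. Cancelling in Takeuchi's formula by splitting and merging blocks is the method of Benedetti and Sagan \cite{BS17} and of Benedetti and Bergeron \cite{BB19}. Aguiar and Mahajan \cite{AM10} treat the antipode of $\SSym$ through Hopf monoids. Our contribution is to bring the three algebras of \cite{BGLPV} into a single model where these ideas suffice. The model allows repeated letters, and for parking functions it uses a rounding operation that preserves global descents.

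\subsection{The axiomatic formulas}
The formulas of Theorem \ref{thm:main} also hold for any Hopf algebra satisfying the axioms of \cite[Section 3]{BGLPV}. We reprove this in Theorem \ref{thm:axioms}, using the same dual basis. The terms that cancel there are the same as in \cite{AS05,BGLPV}, but a single identity between joins replaces the nested M\"obius inversions. The proof of Theorem \ref{thm:main} does not depend on this part.

Section \ref{sec:background} fixes notation. Section \ref{sec:formulas} states the word model and the resulting formulas, with examples. We establish the model in Section \ref{sec:model} and prove the formulas in Section \ref{sec:proofs}. Section \ref{sec:axioms} treats the axioms. Statements in \cite{BGLPV} are numbered as in its arXiv version.

\section{Background}\label{sec:background}

\subsection{Notations}
We work over a field of characteristic zero; the characteristic matters only in Lemma \ref{lem:free}. We write $\chi(\cdot)$ for $1$ or $0$ according as a statement is true or false. Let $\Delta_+^{[k]}$ be the part of the $k$-fold coproduct in which all factors have positive degree, and let $\Delta_+=\Delta_+^{[2]}$. Takeuchi's formula \cite{T71} says that the antipode of a connected graded Hopf algebra is given in positive degrees by
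\begin{equation}\label{eq:takeuchi}
\cS=\sum_{k\ge1}(-1)^k\,m^{[k]}\circ\Delta_+^{[k]},
\end{equation}
where $m^{[k]}$ multiplies $k$ factors.

A \textbf{word} is a finite sequence of positive integers, and its degree is its length. We identify words whose letters are in the same relative order. A pair of positions $i<j$ is a \textbf{tie} of $w$ if $w_i=w_j$, and an \textbf{inversion} if $w_i>w_j$. The descent set is $\Des(w)=\{i:w_i>w_{i+1}\}$. The word $w$ \textbf{avoids} $212$ if there are no $i<j<k$ with $w_j<w_i=w_k$. It avoids $213$ if there are none with $w_j<w_i<w_k$.

\begin{Definition}
For words of the same degree, $u\le w$ means that $u$ and $w$ have the same ties and that every inversion of $u$ is an inversion of $w$.
\end{Definition}

Let $w$ have degree $n$. For $B\subseteq[n]$, let $w|_B$ be the subword in positions $B$. Let ${}^iw$ and $w^i$ be the prefix and suffix obtained by cutting after $i$ letters. The cut $i$ is \textbf{allowable} if no tie of $w$ straddles it.

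The word $u/v$ is the concatenation of $u$ and $v$, with the letters of $u$ raised above those of $v$. The set $\GD(w)$ of \textbf{global descents} consists of the $i\in[n-1]$ with $w={}^iw/w^i$. An \textbf{atom} is a nonempty word without global descents. Cutting a nonempty $w$ at all its global descents gives its unique factorization into atoms, which has $|\GD(w)|+1$ factors.

A set composition $A=(A_1,\dots,A_k)$ of $[n]$ may have empty blocks. For $k=2$, the word $\zeta_A(u,v)$ has $u$ in positions $A_1$ and $v$ in positions $A_2$, with the letters of $v$ raised above those of $u$.

\begin{Definition}\label{def:flag}
A set composition $A$ is a \textbf{flag} of $w$ if tied positions lie in the same block and, whenever $i<j$ and $w_i<w_j$, the block of $i$ does not come after the block of $j$.

For nonempty sets of positions, write $B\searrow C$ if $b<c$ and $w_b>w_c$ for all $b\in B$ and $c\in C$. This relation is transitive. A \textbf{link} of a flag with nonempty blocks is an index $i$ with $A_i\searrow A_{i+1}$.
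\end{Definition}

\begin{Lemma}\label{lem:pairs}
Let $u,v,w$ be words, with $\deg w=\deg u+\deg v$ in (a) and (b).
\begin{enumerate}
\item[(a)] $w\le u/v$ if and only if $i=\deg u$ is allowable for $w$, ${}^iw\le u$ and $w^i\le v$.
\item[(b)] $\zeta_A(u,v)\le w$ if and only if $A$ is a flag of $w$, $u\le w|_{A_1}$ and $v\le w|_{A_2}$.
\item[(c)] If $u\le w$, then $\Des(u)\subseteq\Des(w)$ and $\GD(u)\subseteq\GD(w)$. If moreover $w$ avoids $212$, so does $u$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (a) and (b), the pairs of positions inside one of the two parts give the stated inequalities. A pair meeting both parts is an inversion of $u/v$, so in (a) it need only fail to be a tie of $w$. Such a pair $i<j$ is never a tie of $\zeta_A(u,v)$, and it is an inversion exactly when $i\in A_2$ and $j\in A_1$. This gives the flag condition in (b). For (c), descents, global descents and occurrences of $212$ are all witnessed by inversions and ties.
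\end{proof}

We also use words with two rows of equal length. Operations are then performed in each row, and conditions are required of both rows. Lemma \ref{lem:pairs} and unique factorization remain valid.

\subsection{Three Hopf algebras on trees}\label{sec:algebras}
We recall the constructions of \cite{BGLPV}. Trees are rooted and planar, and each internal node has at least two children. A tree of degree $n$ has $n+1$ leaves, with $n$ \textbf{gaps} between them. Gap $i$ belongs to the nearest common ancestor $\nu(i)$ of leaves $i$ and $i+1$. We count a node as an ancestor of itself.

\emph{Splitting} a tree at a leaf gives the subtrees spanned by the leaves weakly to its left and weakly to its right, with one-child nodes suppressed. A splitting, at one leaf or at a multiset of leaves, is \emph{allowable} if it preserves the total number of internal nodes.

The basis of $\TSym$ is indexed by trees. The coproduct of $F_t$ sums over the allowable splittings of $t$ in two. The product $F_sF_t$ sums over the allowable splittings of $t$ into $\deg s+1$ pieces, which are grafted in order on the leaves of $s$. The tree $s/t$ has $s$ grafted on the leftmost leaf of $t$. The order is generated by the rotations
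\begin{equation}\label{eq:rotation}
x\big(t_1,\dots,t_{p-1},y(t_p,\dots,t_q)\big)\ <\ y\big(x(t_1,\dots,t_p),t_{p+1},\dots,t_q\big)
\end{equation}
performed anywhere in a tree, where $x(\cdots)$ denotes a node $x$ with the listed subtrees.

The basis of $\STSym$ is indexed by trees whose internal nodes are labeled $1,2,\dots$ bijectively, increasing away from the root. The operations are the same, with labels carried along and standardized; grafted labels are raised above the others. The word of a labeled tree lists the labels of $\nu(1),\dots,\nu(n)$. The order is generated by exchanging the letters $a$ and $a+1$ when every $a$ precedes every $a+1$, which moves up.

The basis of $\PSym$ is indexed by pairs $(\sigma,t)$ of a permutation and a binary tree of degree $n$ with $\Des(t)\subseteq\Des(\sigma)$. Here $\Des(t)$ is the set of $i\in[n-1]$ such that leaf $i+1$ is a right child. The node $\nu(i)$ receives the label $\sigma_i$, and the operations are again those of labeled trees. The order is the product of the weak and Tamari orders.

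In all three cases, $\GD(f)$ is the set of degrees $\deg g$ over the factorizations $f=g/h$ into objects of positive degree.

\section{Formulas for the monomial basis}\label{sec:formulas}

\subsection{The word model}
To each algebra we attach a set $P$ of words.
\begin{center}
\begin{tabular}{l|l}
$\STSym$ & words avoiding $212$\\
$\TSym$ & words avoiding $212$ and $213$\\
$\PSym$ & pairs $(\sigma,\tau)$ of permutations, $\tau$ avoiding $213$, $\Des(\tau)\subseteq\Des(\sigma)$
\end{tabular}
\end{center}
Let $V=P$ in the first two cases. In the third case, let $V$ be defined like $P$ but without the condition on descents. Then $V$ is closed under subwords, and $P$ under prefixes and suffixes. Both are closed under $/$, because an occurrence of $212$ or $213$ cannot straddle a global descent.

\begin{Proposition}\label{prop:model}
The basis of each algebra can be indexed by $P$ so that the following hold.
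\begin{enumerate}
\item The order, the operation $/$ and the global descents are those of words, and $\Delta(F_f)=\sum_{i\text{ allowable}}F_{{}^if}\otimes F_{f^i}$.
\item $F_fF_g=\sum_AF_{\ce{\zeta_A(f,g)}}$, summed over the $A$ for which $\zeta_A(f,g)$ avoids $212$. Here $\ce{u}\in P$ satisfies $\ce{u}\le w\iff u\le w$ for all $w\in V$.
\item For each $w\in V$ there is $\fl{w}\in P$ with $f\le\fl{w}\iff f\le w$ for all $f\in P$.
\end{enumerate}
\end{Proposition}

For $\STSym$ and $\TSym$ we simply have $\fl{w}=w$.

\begin{Theorem}\label{thm:flags}
In each of the three algebras, for elements of $P$:
\begin{enumerate}
\item $\Delta(M_f)=\sum_{f=g/h}M_g\otimes M_h$.
\item The coefficient of $M_h$ in $M_{f_1}\cdots M_{f_k}$ is the number of flags $(A_1,\dots,A_k)$ of $h$ with $\fl{h|_{A_i}}=f_i$ for all $i$.
\item If $f=f_1/\cdots/f_k$ is the factorization into atoms, the coefficient of $M_h$ in $\cS(M_f)$ is $(-1)^k$ times the number of those flags that have no link.
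\end{enumerate}
\end{Theorem}

\begin{Example}
In $\STSym$, take $f=4231=1/12/1$ and $h=2134$. The flags of $h$ with subwords $1,12,1$ are $(\{1\},\{2,3\},\{4\})$ and $(\{2\},\{1,3\},\{4\})$. Neither has a link, so $M_h$ has coefficient $-2$ in $\cS(M_f)$. This agrees with \cite[Example 3.13]{BGLPV}.
\end{Example}

\begin{Example}
In $\PSym$, take $f=(1,1)/(12,12)$ and $h=(213,312)$. The flags of $h$ with block sizes $1,2$ are $(\{1\},\{2,3\})$ and $(\{2\},\{1,3\})$. Their second blocks carry $(12,12)$ and $(12,21)$. The latter is not in $P$, and $\fl{(12,21)}=(12,12)$. Neither flag has a link, so $M_h$ has coefficient $2$ in $\cS(M_f)$.
\end{Example}

\subsection{The coefficients \texorpdfstring{$\alpha$ and $\beta$}{alpha and beta}}\label{sec:alphabeta}
The coefficients are described in \cite{BGLPV} as follows. A \emph{shuffle} is one term of the product rule, regarded as a function of the two factors. The $k$-fold shuffles are the terms of the iterated product. Then $\alpha^h_{f_1,\dots,f_k}$ counts the $k$-fold shuffles $\zeta$ for which $(f_1,\dots,f_k)$ is a maximal solution $x=(x_1,\dots,x_k)$ of $\zeta(x)\le h$.

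Let $g\bs g'$ be the shuffle that grafts all of $g'$ on the rightmost leaf of $g$, and let $f=f_1/\cdots/f_k$ be the factorization into atoms. Then $\beta^h_f$ counts the same shuffles as $\alpha^h_{f_1,\dots,f_k}$, with some discarded. We discard $\zeta$ if, for some $i$, it is obtained from a $(k-1)$-fold shuffle $\zeta'$ by substituting $x_i\bs x_{i+1}$ for the $i$th argument, and
\begin{equation}\label{eq:discard}
\zeta'(f_1,\dots,f_i/f_{i+1},\dots,f_k)\le h .
\end{equation}
(For $\beta$, maximality is phrased in \cite{BGLPV} using the elements $f'\ge f$. These are exactly the $x_1/\cdots/x_k$ with $x_i\ge f_i$, by Lemma \ref{lem:pairs}(a),(c), so the condition is the same.)

\section{The three Hopf algebras on words}\label{sec:model}

In this section we prove Proposition \ref{prop:model}.

\subsection{Generalized Stirling permutations}
Taking the word of a labeled tree is a bijection onto the words avoiding $212$. Indeed, the root owns the gaps that carry the smallest letter, and the factors that these gaps separate are the words of its subtrees. Induction on this description shows that, for $i<j$,
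\begin{equation}\label{eq:ancestor}
\nu(i)\text{ is an ancestor of }\nu(j)\iff u_i=\min(u_i,\dots,u_j).
\end{equation}

Splitting at leaf $i+1$ does not change the owner of any gap, so it cuts the word after $i$ letters. It creates an extra node exactly when some node owns gaps on both sides, that is, when the cut is not allowable. Grafting the pieces of $v$ on the leaves of $u$ inserts the factors of $v$ among the letters of $u$, and so gives a word $\zeta_A(u,v)$. The splitting of $v$ is allowable exactly when no letter of $u$ falls between two equal letters of $v$, that is, when $\zeta_A(u,v)$ avoids $212$. The two operations $/$ visibly agree.

It remains to compare the orders. Each generating exchange keeps the ties and adds inversions. Conversely, let $u<w$ as words, with $u$ written in the letters $1,2,\dots$. There is a letter $a$ such that $w$ is larger on $X=u^{-1}(a)$ than on $Y=u^{-1}(a+1)$. No position of $Y$ precedes a position of $X$, for this would be an inversion of $u$ but not of $w$. So we may exchange $a$ and $a+1$. The new inversions $X\times Y$ belong to $w$, and repeating this step leads to $w$. This proves the proposition for $\STSym$, with $\ce{u}=u$.

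\subsection{Planar trees}
Let $\pi(u)$ be the tree underlying a word $u$ that avoids $212$. Let $\iota(t)$ be the word obtained by labeling the nodes of $t$ in depth-first order, starting at the root and visiting children from right to left. The following Galois connection is known \cite{BGLPV}, with the binary case going back to \cite{BW97}. We include a proof.

\begin{Lemma}\label{lem:galois}
The map $\iota$ is a bijection from trees onto the words avoiding $212$ and $213$. Moreover, $\pi(u)\le t$ if and only if $u\le\iota(t)$.
\end{Lemma}

\begin{proof}
Let $i<j$. If $\nu(i)$ is not an ancestor of $\nu(j)$, then $\nu(j)$ is a proper ancestor of $\nu(i)$ or lies in a branch to its right, and so is visited first. Hence
\begin{equation}\label{eq:iota}
\iota(t)_i\le\iota(t)_j\iff\nu(i)\text{ is an ancestor of }\nu(j).
\end{equation}
Comparing with \eqref{eq:ancestor} gives $u\le\iota\pi(u)$. Equality holds exactly when $i<j$ and $u_i\le u_j$ imply $u_i=\min(u_i,\dots,u_j)$, that is, when $u$ avoids $212$ and $213$. This proves the first claim.

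A rotation \eqref{eq:rotation} does not change the owner of any gap. The only new ancestor relations make $y$ an ancestor of $x$ and of the nodes of $t_1,\dots,t_{p-1}$, whose gaps all lie to the left of those of $y$. So $\iota$ is order-preserving by \eqref{eq:iota}.

Now consider a generating exchange of $a$ and $a+1$, which label nodes $x$ and $y$. If $y$ is not a child of $x$, the new word is an increasing labeling of the same tree. Otherwise $y$ is the rightmost child of $x$, and the new word is an increasing labeling of the rotated tree. So $\pi$ is order-preserving.

Therefore $\pi(u)\le t$ gives $u\le\iota\pi(u)\le\iota(t)$, and $u\le\iota(t)$ gives $\pi(u)\le\pi\iota(t)=t$.
\end{proof}

Identify $t$ with $\iota(t)$. By the lemma, this identifies the orders, and $\ce{u}=\iota\pi(u)$ has the property required in (2). We have $\iota(s/t)=\iota(s)/\iota(t)$, since the nodes of $s$ are visited last. The product and coproduct of $\TSym$ are those of $\STSym$ with the labels erased. This proves the proposition for $\TSym$.

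\subsection{Parking functions}
In a binary tree, leaf $i+1$ is a right child exactly when $\nu(i+1)$ is an ancestor of $\nu(i)$. So the tree has the same descents as each of its increasing labelings, and $(\sigma,t)\mapsto(\sigma,\iota(t))$ is a bijection onto $P$. Parts (1) and (2) follow row by row from the previous two cases, with $\ce{(\sigma,\tau)}=(\sigma,\ce{\tau})$.

For (3), let $(\sigma,\tau)\in V$. Let $\delta=(12\cdots)/\cdots/(12\cdots)$ be the product of increasing permutations that has the same descents as $\sigma$. It avoids $213$, and a permutation $\rho$ satisfies $\rho\le\delta$ exactly when $\Des(\rho)\subseteq\Des(\sigma)$. The Tamari order on binary trees of a given degree is a lattice \cite{HT72}. So $\tau$ and $\delta$ have a greatest lower bound $\tau'$ among the permutations avoiding $213$, and $(\sigma,\tau')\in P$.

If $(\rho,\rho')\in P$ lies below $(\sigma,\tau)$, then $\Des(\rho')\subseteq\Des(\rho)\subseteq\Des(\sigma)$. Hence $\rho'\le\delta$, and so $\rho'\le\tau'$. We may therefore take $\fl{(\sigma,\tau)}=(\sigma,\tau')$. \qed

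\section{Proofs of the monomial basis formulas}\label{sec:proofs}

We now prove Theorem \ref{thm:flags}. For $w\in V$, define an element of the graded dual by
\[
H_w(F_f)=\chi(f\le w).
\]
By \eqref{eq:M}, the forms $H_h$ with $h\in P$ are the basis dual to the monomial basis. By Proposition \ref{prop:model}(3), we have $H_w=H_{\fl{w}}$ for every $w\in V$.

\subsection{Proof of the coproduct formula}
Lemma \ref{lem:pairs}(a) says that $(H_u\otimes H_v)(\Delta F_f)=\chi(f\le u/v)$. Thus
\begin{equation}\label{eq:Hproduct}
H_uH_v=H_{u/v}\qquad(u,v\in V).
\end{equation}
In particular, the coefficient of $M_g\otimes M_h$ in $\Delta(M_f)$ is $H_{g/h}(M_f)=\chi(f=g/h)$. \qed

\subsection{Proof of the product formula}
By Proposition \ref{prop:model}(2), $H_w(F_fF_g)$ is the number of $A$ with $\zeta_A(f,g)\le w$. The requirement of avoiding $212$ is automatic here, by Lemma \ref{lem:pairs}(c). Lemma \ref{lem:pairs}(b) now gives the case $k=2$ of
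\begin{equation}\label{eq:Hcoproduct}
\Delta^{[k]}(H_w)=\sum_{(A_1,\dots,A_k)\text{ flag of }w}H_{w|_{A_1}}\otimes\cdots\otimes H_{w|_{A_k}} .
\end{equation}
The general case follows by induction, since a flag with $k$ blocks amounts to a flag $(B,A_k)$ of $w$ together with a flag of $w|_B$ with $k-1$ blocks. Take $w=h$ and evaluate at $M_{f_1}\otimes\cdots\otimes M_{f_k}$. \qed

\subsection{Proof of the antipode formula}
By \eqref{eq:takeuchi} and \eqref{eq:Hcoproduct},
\[
\cS(H_h)=\sum_{(A_1,\dots,A_r)}(-1)^rH_{h|_{A_1}}\cdots H_{h|_{A_r}},
\]
summed over the flags of $h$ with nonempty blocks. Given such a flag, cut each block $A_i$ at all global descents of $h|_{A_i}$. The result is a flag $B=(B_1,\dots,B_k)$ whose subwords are atoms, and by \eqref{eq:Hproduct} the product of the $H$'s is unchanged.

Conversely, fix such a flag $B$. Since $\searrow$ is transitive, the flags that lead to $B$ are exactly those obtained by merging its blocks across an arbitrary subset of its links. If $B$ has $\ell$ links, their signs add up to $(-1)^k(1-1)^\ell$. Hence
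\begin{equation}\label{eq:Hantipode}
\cS(H_h)=\sum_B(-1)^kH_{\fl{h|_{B_1}}/\cdots/\fl{h|_{B_k}}},
\end{equation}
summed over the flags $B$ of $h$ that have no link and whose subwords are atoms.

Finally, $\fl{w}$ is an atom if and only if $w$ is one. Indeed, $\fl{w}\le w$ gives $\GD(\fl{w})\subseteq\GD(w)$, while \eqref{eq:Hproduct} gives $\fl{u/v}=\fl{u}/\fl{v}$. So each index in \eqref{eq:Hantipode} is displayed as its unique factorization into atoms. Evaluating at $M_f$ proves (3). \qed

\subsection{Comparison of the coefficients}\label{sec:compare}
A $k$-fold shuffle $\zeta$ is specified by the set composition $A$ that records the positions of its arguments. Iterating Proposition \ref{prop:model}(2) and Lemma \ref{lem:pairs}(b) shows that $\zeta(x)\le h$ exactly when $A$ is a flag of $h$ and $x_i\le\fl{h|_{A_i}}$ for all $i$. So the flags in Theorem \ref{thm:flags}(2) are the shuffles counted by $\alpha^h_{f_1,\dots,f_k}$.

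Such a shuffle is obtained by substituting $x_i\bs x_{i+1}$ exactly when $A_i$ lies to the left of $A_{i+1}$, and $\zeta'$ then merges these two blocks. Condition \eqref{eq:discard} becomes $f_i/f_{i+1}\le h|_{A_i\cup A_{i+1}}$. By Lemma \ref{lem:pairs}(a),(c), this holds exactly when $A_i\searrow A_{i+1}$. So the flags without links are counted by $\beta^h_f$. Since $k=|\GD(f)|+1$, the proof of Theorem \ref{thm:main} is complete. \qed

\section{Monomial bases under the axioms}\label{sec:axioms}

\subsection{The axioms}
Let $\cH$ have bases $\{F_f\}$ and $\{M_f\}$ related by \eqref{eq:M}, indexed in degree $n$ by a finite poset $P_n$, with $P_0$ a point. We restate the axioms of \cite[Section 3]{BGLPV} in three groups.

\begin{itemize}
\item[($\Delta$)] $\cH$ is a coalgebra with $\Delta_+(F_f)=\sum_{i\in\allow(f)}F_{{}^if}\otimes F_{f^i}$, where $\deg{}^if=i$. The set $\allow(f)$ is constant on connected components, and ${}^if$ and $f^i$ are order-preserving in $f$. For all $g,h$, there is a greatest element $g/h$ among those with a cut equal to $(g,h)$, and it is order-preserving in $(g,h)$.
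\item[($m$)] $\cH$ is an algebra, and each connected component has joins. For each pair of components $C,C'$ there is a finite family of \emph{shuffles} $\zeta$ on $C\times C'$ with $F_fF_g=\sum_\zeta F_{\zeta(f,g)}$. Every shuffle preserves joins.
\end{itemize}
The last requirement combines their ($m$2) and ($m$3). Put $\GD(f)=\{i\in\allow(f):f={}^if/f^i\}$, define atoms as before, and let $f|S$ be the tuple obtained by cutting $f$ at $S$. The third group is as follows.
\begin{itemize}
\item[($\cS$0)] One shuffle for each pair of components defines an associative operation $\bs$ with $g\bs h\le g/h$. For $R\subseteq S\subseteq\GD(f)$, substituting $\bs$ at the cuts in $S\setminus R$ embeds the shuffles of $f|R$ among those of $f|S$. These embeddings are part of the data and are compatible with composition. A shuffle that comes from both $R_1$ and $R_2$ comes from $R_1\cap R_2$.
\item[($\cS$1)] If $f\le f'$, then $\GD(f)\subseteq\GD(f')$.
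\item[($\cS$2)] If $x_i\ge f_i$ for all $i$, then $x_1/\cdots/x_k\le(f_1/\cdots/f_k)\vee(x_1\bs\cdots\bs x_k)$.
\item[($\cS$3)] $f_1/\cdots/f_k\le\big((f_1/\cdots/f_{k-1})\bs f_k\big)\vee\big(f_1\bs\cdots\bs f_{k-2}\bs(f_{k-1}/f_k)\big)$.
\end{itemize}
Axiom ($\cS$3) of \cite{BGLPV} is a larger family of inequalities, of which we need only this one. Define $\alpha$ and $\beta$ as in Section \ref{sec:alphabeta}.

\begin{Theorem}[{cf.\ \cite[Theorems 3.2, 3.6 and 3.10]{BGLPV}}]\label{thm:axioms}\leavevmode
\begin{enumerate}
\item Under $(\Delta)$, the operation $/$ is associative, and
\[
\Delta^{[k]}(M_f)=\sum_{f=g_1/\cdots/g_k}M_{g_1}\otimes\cdots\otimes M_{g_k}.
\]
In particular, $\Delta_+(M_f)=\sum_{i\in\GD(f)}M_{{}^if}\otimes M_{f^i}$.
\item Under $(m)$, we have $M_{f_1}\cdots M_{f_k}=\sum_h\alpha^h_{f_1,\dots,f_k}M_h$.
\item If $\cH$ is a connected Hopf algebra satisfying all the axioms, then $\cS(M_f)=(-1)^{|\GD(f)|+1}\sum_h\beta^h_fM_h$ for $\deg f>0$.
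\end{enumerate}
\end{Theorem}

\subsection{Proof of the coproduct and product formulas}
Again $H_h(F_f)=\chi(f\le h)$ defines the dual basis. Under ($\Delta$), we have $f\le g/h$ exactly when $i=\deg g$ lies in $\allow(f)$, ${}^if\le g$ and $f^i\le h$. So $H_gH_h=H_{g/h}$, and (1) follows by duality.

Under ($m$), a $k$-fold shuffle $\zeta$ preserves joins, being a composite of maps that do. The solutions of $\zeta(x)\le h$ therefore form an order ideal closed under joins. If there are any, they are the tuples below a single tuple $y^\zeta$. Hence, on given components,
\[
H_h(F_{x_1}\cdots F_{x_k})=\sum_\zeta H_{y^\zeta_1}(F_{x_1})\cdots H_{y^\zeta_k}(F_{x_k}),
\]
summed over the $\zeta$ that have a solution. By multilinearity we may replace $F_{x_i}$ by $M_{f_i}$. The sum then counts the $\zeta$ with $y^\zeta=(f_1,\dots,f_k)$, which proves (2). \qed

\subsection{Unique factorization}
For words, unique factorization into atoms was evident. In the abstract setting it needs an argument.

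\begin{Lemma}\label{lem:free}
In a connected Hopf algebra satisfying $(\Delta)$, every $f$ factors uniquely into atoms. Hence its factorizations into elements of positive degree are the tuples $f|S$ with $S\subseteq\GD(f)$.
\end{Lemma}

\begin{proof}
Note that $g/h$ and $\deg g$ determine $g$ and $h$. Let $x_1,\dots,x_k$ and $y_1,\dots,y_l$ be atoms, with $k\le l$. The $M_{x_i}$ are primitive, so $(H_{y_1}\cdots H_{y_l})(M_{x_1}\cdots M_{x_k})$ counts the bijections $\phi:[k]\to[l]$ with $y_{\phi(i)}=x_i$. This is nonzero for $y=x$. Thus any two factorizations of $f$ into atoms are rearrangements of each other, and $f$ has a well-defined length $k$.

Let $x_1/\cdots/x_k=y_1/\cdots/y_k$ with $k\ge2$. By induction on $k$, it suffices to show that $x_1=y_1$. If $k=2$ and $x_1\ne y_1$, then $x_1$ and $y_1$ commute. Choose powers $X$ of $x_1$ and $Y$ of $y_1$ with the same positive degree. Then $X/Y=Y/X$ gives $X=Y$, contradicting the first paragraph.

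If $k\ge3$, the terms of $\Delta(H_f)=\prod_i\Delta(H_{x_i})$ with lengths $(k-1,1)$ are
\[
\sum_{i=1}^k H_{x_1/\cdots/\widehat{x_i}/\cdots/x_k}\otimes H_{x_i}.
\]
By induction, each left factor has a well-defined first atom. It is $x_1$ in at least $k-1$ of these $k$ terms, and likewise $y_1$ in at least $k-1$ of them. Since $2(k-1)>k$, we get $x_1=y_1$.
\end{proof}

\begin{Remark}
In \cite[Theorem 3.2]{BGLPV} the iterated coproduct is written as a sum over subsets of $\GD(f)$, assuming only ($\Delta$). Lemma \ref{lem:free} justifies this form for Hopf algebras, but it can fail for coalgebras. Take the monoid generated by $a,b,c,d$, of degrees $1,2,2,1$, with the single relation $a/b=c/d$. Give it the discrete order and the coproduct dual to its multiplication. Then ($\Delta$) holds and $f=a/b$ has two global descents, yet $\Delta_+^{[3]}(M_f)=0$. This is why part (1) above is stated with factorizations.
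\end{Remark}

\subsection{Proof of the antipode formula}
Fix $h$ and the factorization $f=f_1/\cdots/f_k$ into atoms, and put $\ff=(f_1,\dots,f_k)$. For $T\subseteq[k-1]$ and a tuple $x\ge\ff$, let $x_T$ be the shorter tuple obtained by joining $x_i$ to $x_{i+1}$ with $/$ for each $i\in T$. By ($\cS$1), ($\Delta$) and Lemma \ref{lem:free}, the map $x\mapsto x_T$ is a bijection from the tuples above $\ff$ onto the tuples above $\ff_T$.

Let $Z_T$ be the set of shuffles of $\ff_T$, embedded in $Z_\emptyset$. For $\zeta\in Z_T$, write $\zeta_T$ for the corresponding function of the shorter tuples. By ($\cS$0), $Z_T=\bigcap_{i\in T}Z_{\{i\}}$. Call $i$ a \emph{link} of $\zeta$ if $\zeta\in Z_{\{i\}}$ and $\zeta_{\{i\}}(\ff_{\{i\}})\le h$. This is condition \eqref{eq:discard}.

For $x\ge\ff$ we have
\begin{equation}\label{eq:join}
x_1/\cdots/x_k=(x_1\bs\cdots\bs x_k)\vee\bigvee_{i=1}^{k-1}f_1\bs\cdots\bs(f_i/f_{i+1})\bs\cdots\bs f_k .
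\end{equation}
The inequality $\ge$ holds because both operations are order-preserving and $g\bs g'\le g/g'$. For $\le$, apply ($\cS$2), and then bound $f_1/\cdots/f_k$ by ($\cS$3) and induction on $k$, using that $\bs$ preserves joins.

Use \eqref{eq:join} in each entry of $x_T$, and apply the join-preserving map $\zeta_T$. For $\zeta\in Z_T$ this gives
\[
\zeta_T(x_T)=\zeta(x)\vee\bigvee_{i\in T}\zeta_{\{i\}}(\ff_{\{i\}}).
\]
So $\zeta_T(x_T)\le h$ exactly when $\zeta(x)\le h$ and every element of $T$ is a link of $\zeta$. The second condition does not involve $x$. Hence $\alpha^h_{\ff_T}$ counts the shuffles counted by $\alpha^h_\ff$ whose set $L(\zeta)$ of links contains $T$. By \eqref{eq:takeuchi}, parts (1) and (2), and Lemma \ref{lem:free},
\[
H_h\big(\cS(M_f)\big)=\sum_{T}(-1)^{k-|T|}\alpha^h_{\ff_T}
=(-1)^k\sum_\zeta\ \sum_{T\subseteq L(\zeta)}(-1)^{|T|}=(-1)^k\beta^h_f ,
\]
where $\zeta$ runs over the shuffles counted by $\alpha^h_\ff$. \qed

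\begin{thebibliography}{BGLPV}

\bibitem[AM10]{AM10} M. Aguiar, S. Mahajan,
\textit{Monoidal functors, species and Hopf algebras},
CRM Monograph Series 29, American Mathematical Society, 2010.

\bibitem[AS05]{AS05} M. Aguiar, F. Sottile,
\textit{Structure of the Malvenuto--Reutenauer Hopf algebra of permutations},
Advances in Mathematics, 191(2):225--275, 2005.

\bibitem[AS06]{AS06} M. Aguiar, F. Sottile,
\textit{Structure of the Loday--Ronco Hopf algebra of trees},
Journal of Algebra, 295(2):473--511, 2006.

\bibitem[BB19]{BB19} C. Benedetti, N. Bergeron,
\textit{The antipode of linearized Hopf monoids},
Algebraic Combinatorics, 2(5):903--935, 2019.

\bibitem[BS17]{BS17} C. Benedetti, B. Sagan,
\textit{Antipodes and involutions},
Journal of Combinatorial Theory, Series A, 148:275--315, 2017.

\bibitem[BGLPV]{BGLPV} N. Bergeron, R. S. Gonz\'alez D'Le\'on, S. X. Li, C. Y. A. Pang, Y. Vargas,
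\textit{Hopf algebras of parking functions and decorated planar trees},
Advances in Applied Mathematics, 143:102436, 2023; arXiv:2109.05434.

\bibitem[BW97]{BW97} A. Bj\"orner, M. Wachs,
\textit{Shellable nonpure complexes and posets II},
Transactions of the American Mathematical Society, 349:3945--3975, 1997.

\bibitem[F13]{F13} L. Foissy,
\textit{Plane posets, special posets, and permutations},
Advances in Mathematics, 240:24--60, 2013.

\bibitem[HT72]{HT72} S. Huang, D. Tamari,
\textit{Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law},
Journal of Combinatorial Theory, Series A, 13:7--13, 1972.

\bibitem[LR98]{LR98} J.-L. Loday, M. Ronco,
\textit{Hopf algebra of the planar binary trees},
Advances in Mathematics, 139:293--309, 1998.

\bibitem[MR95]{MR95} C. Malvenuto, C. Reutenauer,
\textit{Duality between quasi-symmetric functions and the Solomon descent algebra},
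Journal of Algebra, 177:967--982, 1995.

\bibitem[MR21]{MR21} C. Malvenuto, C. Reutenauer,
\textit{Primitive elements of the Hopf algebras of tableaux},
arXiv:2010.06731.

\bibitem[S20]{S20} M. Sanchez,
\textit{Poset Hopf monoids},
arXiv:2005.13707.

\bibitem[T71]{T71} M. Takeuchi,
\textit{Free Hopf algebras generated by coalgebras},
Journal of the Mathematical Society of Japan, 23:561--582, 1971.

\end{thebibliography}
\end{document}
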